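\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{The number of plane embeddings of a curve with one place at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth rate of the largest number of inequivalent plane embeddings of an affine curve with one place at infinity and genus at most $g$. Up to a factor $O((\log\log g)^2)$, it is the largest number of divisors of an integer at most $2g$, hence it equals $2^{(1+o(1))\log g/\log\log g}$. The upper bound comes from an explicit estimate in terms of the semigroup at infinity, which is attained by infinite families of smooth curves.
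\end{abstract}

\maketitle

\section*{Introduction}

In characteristic zero, the affine line has a single closed embedding in the plane $\A^2$ up to automorphisms of $\A^2$, by the theorem of S.S. Abhyankar and T.T. Moh \cite{AM75} and of M. Suzuki \cite{Su74}. One would like to know how many embeddings other affine curves have. When a curve has several places at infinity, its embeddings can vary in continuous families (see e.g. \cite{NW}). The curves which resemble the line in this respect are those with \emph{one place at infinity}. S.S. Abhyankar and B. Singh \cite{ASi} classified the embeddings of such a curve by numerical invariants and deduced that there are only finitely many of them.

Later work concerned particular curves. The embedding is unique for the cusps $x^\alpha=y^\beta$, by a theorem of V. Lin and M. Zaidenberg \cite{ZL}. S.S. Abhyankar and A. Sathaye \cite{ASa} proved uniqueness for another special family and gave examples where it fails. A. Assi and P.A. Garc\'{\i}a-S\'anchez \cite{AG} showed that it can fail even for rational curves. V. Shpilrain and J.-T. Yu \cite{SY} proved that the number of embeddings is unbounded: for distinct primes $p_i$ with $p_0>p_1\cdots p_k$, they exhibited $k$ inequivalent embeddings of the curve $y=x^{p_0}-y^{p_1\cdots p_k}$.

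This lower bound is less than logarithmic in the genus, whereas a direct count of the invariants of Abhyankar and Singh gives an upper bound polynomial in the genus. Two questions thus remain, to which we know no answer in the literature:

1) Can the degrees of all the embeddings of a curve be located from the abstract curve?

2) How fast can the number of embeddings grow with the genus?

\medskip

Here we answer both, for curves with arbitrary singularities. Let $N(C)$ be the number of inequivalent plane embeddings of a curve $C$ with one place at infinity, and let $M(g)$ be the maximum of $N(C)$ over all such curves of arithmetic genus at most $g$. Write $\tau(n)$ for the number of positive divisors of $n$, and set $D(t)=\max_{n\le t}\tau(n)$. Our main result is the following (Theorem~\ref{Thm:Bound} and Corollary~\ref{Cor:Lower}).

\begin{thm*}
There is an absolute constant $c$ such that, over any algebraically closed field of characteristic zero and for every $g\ge24$,
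\[
\tfrac12D(2g)-1\ \le\ M(g)\ \le\ c\,(\log\log g)^2\,D(2g).
\]
The lower bound is realized by smooth curves. In particular,
\[
\lim_{g\to\infty}\frac{\log M(g)\cdot\log\log g}{\log g}=\log2 .
\]
\end{thm*}

So $M(g)$ grows faster than any power of $\log g$ and slower than any positive power of $g$. We do not know whether the factor $(\log\log g)^2$ can be removed.

Divisors enter through the answer to the first question. We show that, in suitable coordinates, the two components of any embedding have pole orders $u\alpha$ and $v\beta$ at infinity. Here $\alpha,\beta$ are minimal generators of the semigroup of $C$, and $u,v$ are proper divisors of $\beta/\gcd(\alpha,\beta)$ and $\alpha/\gcd(\alpha,\beta)$ respectively. This also gives exact values. For instance, if the semigroup is generated by a prime $p$ and an integer $\beta\geq2$, then the largest possible number of embeddings is exactly $\tau(\beta)-1$. Hence every positive integer is the number of embeddings of some smooth curve.

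The plan is the following. In Section~1 we set up notation and recall the structure theorem of Abhyankar and Moh. Section~2 shows that embeddings are classified by their bidegree. This classification is due to Abhyankar and Singh, and we include a short proof of the form that we need. Section~3 determines which bidegrees can occur and contains the upper bounds. In Section~4 we compute the number of embeddings of explicit curves, which gives the lower bound, and we describe all embeddings of hyperelliptic curves.

\section{Preliminaries: reduced pairs and adapted sequences}

Throughout, $\kk$ is an algebraically closed field of characteristic zero.

\begin{defn}
An integral affine curve $C=\mathrm{Spec}(A)$ has \emph{one place at infinity} if its normalization is the complement of a single point $\infty$ in a smooth projective curve. For $f\in A\setminus\{0\}$, we denote by $\deg f$ the pole order of $f$ at $\infty$, and we set $\deg0=-\infty$. The \emph{semigroup} of $C$ is $S=\deg(A\setminus\{0\})\subset\N$. Its \emph{minimal generators} are the nonzero elements which are not sums of two nonzero elements.

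The \emph{genus} $g$ of $C$ is the arithmetic genus of the projective curve $C\cup\{\infty\}$, which is smooth at $\infty$. By the Riemann--Roch theorem, $g$ is the cardinality of $\N\setminus S$.
\end{defn}

We fix a local parameter at $\infty$, and call a function \emph{normalized} if the leading coefficient of its Laurent expansion is $1$. The only curve of genus $0$ is the line, for which $N(C)=1$ by \cite{AM75,Su74}. We assume from now on that $g\ge1$.

\begin{defn}
An \emph{embedding} of $C$ is a pair $(x,y)$ such that $A=\kk[x,y]$. Two embeddings are \emph{equivalent} if they differ by an automorphism of $\A^2$. An embedding is \emph{reduced} if $\deg x<\deg y$ and $\deg x$ does not divide $\deg y$. Its \emph{bidegree} is then $(\deg x,\deg y)$.
\end{defn}

\begin{para}\label{Par:Reduction}
Every embedding is equivalent to a reduced one. Indeed, neither component is constant, since $C$ is not a line. If the degree of one component divides that of the other, we subtract from the latter a scalar multiple of a power of the former so as to lower $\deg x+\deg y$. This process stops, and it remains to order the two components.

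Let $(x,y)$ be reduced. The morphism $x\colon C\to\A^1$ is finite of degree $\deg x$, so $A$ is a free $\kk[x]$-module with basis the powers $y^j$, $0\le j<\deg x$.
\end{para}

\begin{defn}
A sequence $(z_0,\dots,z_h)$ of normalized elements of $A$, of degrees $\delta_0,\dots,\delta_h$, is \emph{adapted} to the reduced pair $(x,y)$ if the following hold:

a) $z_0\in\kk^*x$ and $z_1\in\kk^*y$;

b) the integers $d_i=\gcd(\delta_0,\dots,\delta_i)$ satisfy $d_0>d_1>\dots>d_h=1$;

c) for $1\le i\le h$, the element $z_i$ is a polynomial in $y$ of degree $d_0/d_{i-1}$ over $\kk[x]$, with leading coefficient in $\kk^*$.
\end{defn}

The approximate roots of the equation of the curve provide such a sequence (see also \cite{Abh,Su99}).

\begin{thm}[Abhyankar--Moh \cite{AM73}]
Every reduced pair admits an adapted sequence.
\end{thm}

\begin{para}\label{Par:Normal}
Fix an adapted sequence and put $n_i=d_{i-1}/d_i\ge2$ for $1\le i\le h$. The class of $\delta_i$ generates the cyclic group $d_i\Z/d_{i-1}\Z$, of order $n_i$. Hence every integer has a unique \emph{normal form}
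\[
c_0\delta_0+c_1\delta_1+\dots+c_h\delta_h,\qquad c_0\in\Z,\quad 0\le c_i<n_i\ \text{ for } i\ge1,
\]
and it is divisible by $d_i$ if and only if $c_j=0$ for all $j>i$.

We give weight $\delta_i$ to an indeterminate $X_i$. A monomial $\prod X_i^{c_i}$ is \emph{standard} if $c_i<n_i$ for all $i\ge1$. For $0\le i\le h$, we set
\[
V_i=\bigoplus_{0\le j<d_0/d_i}\kk[x]\,y^j\subset A,\qquad S_i=S\cap d_i\Z .
\]
We also set $V_{-1}=\kk$, $S_{-1}=\{0\}$ and $z_{h+1}=0$. The next lemma collects classical consequences of the theorem above.
\end{para}

\begin{lem}\label{Lem:Basic}
With this notation, the following hold.

$a)$ The standard monomials in $z_0,\dots,z_i$ form a $\kk$-basis of $V_i$, and $\deg(V_i\setminus\{0\})=S_i=\langle\delta_0,\dots,\delta_i\rangle$. An integer lies in $S$ if and only if $c_0\ge0$ in its normal form.

$b)$ Every element of $S_i$ smaller than $\delta_i$ lies in $S_{i-1}$. Moreover, $\delta_{i+1}\notin\delta_j+S$ for $j\le i<h$.

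$c)$ For $1\le i\le h$ there is a relation $R_i(z_0,\dots,z_i)=\pi_iz_{i+1}$, with $\pi_i\in\kk^*$ and
\[
R_i=X_i^{n_i}-M_i+(\text{a combination of standard monomials in }X_0,\dots,X_i\text{ of weight}<n_i\delta_i).
\]
Here $M_i$ is the standard monomial of weight $n_i\delta_i$, and it involves only $X_0,\dots,X_{i-1}$. If $i<h$, then $\delta_{i+1}<n_i\delta_i$.

$d)$ The integers $a=\delta_0/d_1$ and $b=\delta_1/d_1$ satisfy $2\le a<b$, $n_1=a$ and $M_1=X_0^b$. Moreover, $\mathrm{lcm}(\delta_0,\delta_1)<12g$.
\end{lem}

\begin{proof}
The standard monomials in $z_1,\dots,z_i$ are polynomials in $y$ with constant leading coefficients, and their degrees in $y$ take each of the values $0,\dots,d_0/d_i-1$ exactly once. So they form a $\kk[x]$-basis of $V_i$. Distinct standard monomials in $z_0,\dots,z_h$ have distinct pole orders, by uniqueness of the normal form. Since $V_h=A$, this gives $a)$.

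The first part of $b)$ follows from $a)$. If $\delta_{i+1}-\delta_j$ belonged to $S$, it would belong to $S_{i+1}$, hence to $S_i$. Then $d_i$ would divide $\delta_{i+1}$, which is false.

Comparing leading coefficients in $y$, we find $\pi_i\in\kk^*$ such that $f=z_i^{n_i}-\pi_iz_{i+1}$ lies in $V_i$; for $i=h$, take $\pi_h=1$. If $i<h$, then $d_i$ divides $n_i\delta_i$ and every element of $S_i$, but not $\delta_{i+1}$. This forces $\delta_{i+1}<n_i\delta_i$. In all cases $f$ is therefore normalized of degree $n_i\delta_i$, which is a multiple of $d_{i-1}$. Expanding $f$ in standard monomials gives $c)$.

The first assertions of $d)$ hold because the pair is reduced. Put $F=\sum_{i\ge1}(n_i-1)\delta_i-\delta_0$. The involution $s\mapsto F-s$ acts on normal forms by $c_0\mapsto-1-c_0$ and $c_i\mapsto n_i-1-c_i$. It thus exchanges $S$ and $\Z\setminus S$, whence $F=2g-1$. With $L=\mathrm{lcm}(\delta_0,\delta_1)=a\delta_1=b\delta_0$, we obtain
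\[
2g-1\ \ge\ L-\delta_1-\delta_0\ =\ L\left(1-\tfrac1a-\tfrac1b\right)\ \ge\ L/6.\qedhere
\]
\end{proof}

\section{The bidegree of an embedding}

The results of this section go back to \cite{ASi}; for the first one, see also \cite{SY,AG}.

\subsection{Equivalent embeddings}

\begin{lem}\label{Lem:Invariance}
Equivalent reduced pairs have the same bidegree.
\end{lem}

\begin{proof}
By Jung's theorem \cite{Jung}, an automorphism of $\A^2$ is a product of affine maps and of triangular maps $(u,v)\mapsto(\lambda u+P(v),\mu v+\nu)$. Take a shortest such product. Each non-triangular affine map is the exchange of the coordinates, composed on both sides with triangular affine maps. So a non-affine automorphism consists of an affine map, then a nonempty sequence of \emph{moves}
\[
(u,v)\mapsto(\mu v+\nu,\ \lambda u+P(v)),\qquad\lambda\mu\ne0,\quad P\text{ of degree }e\ge2,
\]
and finally another affine map.

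Start with a reduced pair of bidegree $(n,m)$. After an affine map the degrees are $(n,m)$, $(m,m)$ or $(m,n)$, which settles the affine case.

Call a pair \emph{divisible} if its second degree is a proper multiple of the first. A move applied to a pair with $\deg u\le\deg v$ gives a divisible pair. A move applied to a pair of degrees $(m,n)$ gives degrees $(n,\max(m,en))$, because $en\ne m$. After all the moves, the pair therefore has degrees $(n,m)$ or is divisible. Its two degrees are distinct, so the last affine map produces functions whose degrees are among these two. If the result is reduced, its bidegree is thus $(n,m)$.
\end{proof}

\subsection{Embeddings with the same bidegree}

\begin{prop}\label{Prp:Rigid}
Let $(x,y)$ and $(x',y')$ be reduced embeddings of $C$ with the same bidegree. Then $x'=\lambda x+\mu$ and $y'=\nu y+P(x)$ for some $\lambda,\nu\in\kk^*$, some $\mu\in\kk$ and some polynomial $P$.
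\end{prop}

\begin{proof}
Choose adapted sequences $(z_i)$ and $(z_i')$, and use primes for the objects attached to the second one.

Suppose that $\delta_j=\delta'_j$ for all $j\le i$. Then $u_i=z_i'-z_i$ has degree $<\delta_i$. We may add to $z_i$ any element of $V_{i-1}$ of degree $<\delta_i$. This keeps the sequence adapted and preserves all the spaces $V_j$, provided that for $i=0,1$ we apply the corresponding triangular change to $(x,y)$. By repeatedly cancelling the leading term of $u_i$ in this way, we arrange that $u_i=0$ or $\deg u_i\notin S_{i-1}$. We then say that $z_i$ is \emph{adjusted}. In this case, by Lemma~\ref{Lem:Basic}$\,b)$, either $u_i=0$ or $\deg u_i$ is not divisible by $d_i$.

Adjust $z_0$, then $z_1$. It suffices to prove that $u_0=u_1=0$, so we assume the contrary. Whenever $\delta_j=\delta_j'$ for all $j\le i$, we put
\[
w_i=\min_{j\le i}(\delta_j-\deg u_j)>0,\qquad E_i=R_i'(z'_0,\dots,z'_i)-R'_i(z_0,\dots,z_i).
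\]
We prove by induction that for every $i\ge1$, after adjusting $z_0,\dots,z_i$, the following holds:
\begin{itemize}
\item[$(*_i)$] both sequences have a term of index $i$, $\delta_j=\delta_j'$ for $j\le i$, and $\deg E_i=n_i\delta_i-w_i$; this degree is not divisible by $d_i$, and it lies in $\delta_j+S$ for some $j\le i$.
\end{itemize}
Since $d_h=1$, this will be a contradiction.

We use two estimates. First, if $M$ is a monomial of weight $m$ and each variable $X_j$ occurring in $M$ satisfies $\delta_j-\deg u_j\ge w$, then $\deg(M(z')-M(z))\le m-w$. Second, if $u_j\ne0$ and $n\ge1$, then $\deg(z_j'^{\,n}-z_j^n)=(n-1)\delta_j+\deg u_j$, as the characteristic is zero.

\emph{The case $i=1$.} If $u_0\ne0$, then $0<\deg u_0<\delta_0<\delta_1$. The normal form of $\deg u_0$ is therefore a nonzero sum $\sum_{j\ge2}c_j\delta_j$, and $d_1$ does not divide $\deg u_0$. If the minimum $w_1$ were attained at both $j=0$ and $j=1$, then $\deg u_1$ would have the normal form $-\delta_0+\delta_1+\sum_{j\ge2}c_j\delta_j$, contrary to Lemma~\ref{Lem:Basic}$\,a)$. So it is attained at a single index $j$.

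The part of highest weight of $R_1'$ is $X_1^a-X_0^b$. The two estimates give
\[
\deg E_1=n_1\delta_1-w_1=(n-1)\delta_j+\deg u_j,
\]
where $n=b$ if $j=0$ and $n=a$ if $j=1$. Since $n\ge2$ and $d_1\nmid\deg u_j$, this proves $(*_1)$.

\emph{From $i$ to $i+1$.} By $(*_i)$ we have $d_i>1$, so both sequences have a term of index $i+1$. The difference $R_i-R_i'$ is a combination of standard monomials in $X_0,\dots,X_i$. Hence
\[
E_i=\pi_i'z'_{i+1}-\pi_iz_{i+1}+f,\qquad f\in V_i .
\]
Suppose that $\delta_{i+1}\ne\delta'_{i+1}$ or $\pi_i\ne\pi_i'$. Then $\pi_i'z'_{i+1}-\pi_iz_{i+1}$ has degree $\delta_{i+1}$ or $\delta'_{i+1}$. This degree is not divisible by $d_i$, so it differs from $\deg f$. Thus $\deg E_i\in S_i\cup\{\delta_{i+1},\delta'_{i+1}\}$. This contradicts $(*_i)$, in view of Lemma~\ref{Lem:Basic}$\,b)$ applied to each of the two sequences.

So $\delta_{i+1}=\delta'_{i+1}$ and $\pi_i=\pi_i'$. We adjust $z_{i+1}$, which changes neither $E_i$ nor $\pi_i$, and obtain $E_i=\pi_iu_{i+1}+f$ with a new $f\in V_i$. As $\deg E_i\notin S_i$, we have $u_{i+1}\neq0$. Then $\deg u_{i+1}\notin S_i$, so $\deg u_{i+1}\neq\deg f$, and therefore $\deg u_{i+1}=\deg E_i$. By Lemma~\ref{Lem:Basic}$\,c)$,
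\[
\delta_{i+1}-\deg u_{i+1}=\delta_{i+1}-n_i\delta_i+w_i<w_i .
\]
The minimum $w_{i+1}$ is thus attained only at the index $i+1$. Since $M_{i+1}$ does not involve $X_{i+1}$, the two estimates give
\[
\deg E_{i+1}=n_{i+1}\delta_{i+1}-w_{i+1}=(n_{i+1}-1)\delta_{i+1}+\deg u_{i+1}.
\]
This integer lies in $\delta_{i+1}+S$. It is not divisible by $d_{i+1}$, because $z_{i+1}$ is adjusted. This proves $(*_{i+1})$.
\end{proof}

\begin{cor}\label{Cor:Bidegrees}
The number $N(C)$ is the number of bidegrees of reduced embeddings of $C$.
\end{cor}

\begin{proof}
Combine \ref{Par:Reduction}, Lemma~\ref{Lem:Invariance} and Proposition~\ref{Prp:Rigid}.
\end{proof}

\begin{rem}
Automorphisms of $C$ preserve degrees. Hence $N(C)$ is also the number of $\Aut(\A^2)$-orbits of closed curves of $\A^2$ isomorphic to $C$, which is the quantity considered in \cite{SY}.
\end{rem}

\section{Counting the embeddings of a given curve}

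The goal of this section is the following estimate.

\begin{thm}\label{Thm:Bound}
Let $C$ be a curve with one place at infinity, of genus $g\ge1$, whose semigroup has $r$ minimal generators. Then
\[
N(C)\ \le\ \sum_{\{\alpha,\beta\}}\bigl(\tau(\alpha/\gamma)-1\bigr)\bigl(\tau(\beta/\gamma)-1\bigr),\qquad\gamma=\gcd(\alpha,\beta),
\]
where the sum runs over the pairs of distinct minimal generators such that $\gamma\ge2^{r-2}$ and $\alpha\beta/\gamma<12g$.

Furthermore, there is an absolute constant $c$ such that $M(g)\le c\,(\log\log g)^2D(2g)$ for all $g\ge24$.
\end{thm}

\begin{para}
The sequences $(\delta_0,\dots,\delta_h)$ of plane curves were characterized by A. Sathaye and J. Stenerson \cite{SS}, and algorithms listing those of a given genus appear in \cite{FS,AG}. Many such sequences can generate the same semigroup, because their terms need not be minimal generators and can occur in different orders. By Corollary~\ref{Cor:Bidegrees}, we only have to count their first two terms.

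In \S\ref{Sub:Chains} we trace each of these two terms back to a minimal generator, and we compute the greatest common divisor of the two generators so obtained. In \S\ref{Sub:Genus} we deduce that a semigroup with many generators contributes few bidegrees.
\end{para}

\subsection{Bidegrees and minimal generators}\label{Sub:Chains}

We fix a reduced embedding and an adapted sequence, with the notation of \ref{Par:Normal}. The first lemma is an elementary property of the kind used in the study of these semigroups in \cite{SS}.

\begin{lem}\label{Lem:Redundant}
If $\delta_i$ is not a minimal generator of $S$, then there is an index $j>i$, with $j\ge2$, such that $M_j=X_i$. In particular, $\delta_i=n_j\delta_j$.
\end{lem}

\begin{proof}
By hypothesis there is a monomial of weight $\delta_i$ and of ordinary degree at least $2$. As long as it is divisible by some $X_j^{n_j}$ with $j\ge1$, replace this factor by $M_j$. Each step preserves the weight and lowers the exponents $(c_h,\dots,c_1)$ in the lexicographic order. The process therefore ends with the standard monomial of weight $\delta_i$, which is $X_i$.

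At least one step takes place. The last one shows that some $M_j$ divides $X_i$, so $M_j=X_i$ and $j>i$. Finally $j\ne1$, since $M_1=X_0^b$ with $b\ge2$.
\end{proof}

\begin{prop}\label{Prp:Bidegree}
There are distinct minimal generators $\alpha,\beta$ of $S$ such that, with $\gamma=\gcd(\alpha,\beta)$, the following hold:

$a)$ $\delta_0=u\alpha$ and $\delta_1=v\beta$, where $u$ is a proper divisor of $\beta/\gamma$ and $v$ is a proper divisor of $\alpha/\gamma$;

$b)$ $\alpha\beta/\gamma=\mathrm{lcm}(\delta_0,\delta_1)<12g$;

$c)$ $\gamma\ge2^{r-2}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{Lem:Redundant} repeatedly, starting from each of the indices $0$ and $1$. We obtain two \emph{chains}
\[
0=i_0<i_1<\dots<i_s,\qquad 1=j_0<j_1<\dots<j_t,
\]
such that $\alpha=\delta_{i_s}$ and $\beta=\delta_{j_t}$ are minimal generators. Each non-initial index $j$ of a chain is at least $2$ and satisfies $M_j=X_{j^-}$, where $j^-$ is its predecessor. So an index determines its predecessor. As the two chains have different initial indices, they are disjoint. The $\delta_i$ are pairwise distinct, hence $\alpha\ne\beta$. We have
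\[
\delta_0=u\alpha,\quad u=n_{i_1}\cdots n_{i_s},\qquad\qquad\delta_1=v\beta,\quad v=n_{j_1}\cdots n_{j_t}.
\]

Let $J\subset\{2,\dots,h\}$ be the set of indices lying in neither chain. We claim that
\begin{equation}\label{Eq:gamma}
\gamma=\prod_{j\in J}n_j .
\end{equation}
Consider the surjection $\Z^{h+1}\to\Z$ which sends the basis vector $e_i$ to $\delta_i$. For $1\le j\le h$, let $\rho_j$ be $n_je_j$ minus the exponent vector of $M_j$. These vectors lie in the kernel. Subtracting multiples of $\rho_h,\dots,\rho_1$, in this order, brings any vector to a normal form. So they generate the kernel, and
\[
\Z/\gamma\Z\ \cong\ \Z^{h+1}/\langle\rho_1,\dots,\rho_h,e_{i_s},e_{j_t}\rangle .
\]
For a non-initial index $j$ of a chain we have $\rho_j=n_je_j-e_{j^-}$. These vectors, together with $e_{i_s}$ and $e_{j_t}$, generate the subgroup spanned by all $e_i$ with $i\notin J$. This subgroup also contains $\rho_1=ae_1-be_0$. Hence $\Z/\gamma\Z$ is the quotient of $\Z^J$ by the projections of the $\rho_j$, $j\in J$. These projections form a triangular matrix with diagonal entries $n_j$, which proves \eqref{Eq:gamma}.

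It follows that $d_1=n_2\cdots n_h=uv\gamma$. Thus
\[
a=\frac{\delta_0}{d_1}=\frac{\alpha}{v\gamma},\qquad b=\frac{\delta_1}{d_1}=\frac{\beta}{u\gamma},\qquad\frac{\delta_0\delta_1}{d_1}=\frac{\alpha\beta}{\gamma}.
\]
Since $a$ and $b$ are integers at least $2$, we get $a)$. Assertion $b)$ follows from Lemma~\ref{Lem:Basic}$\,d)$.

Every minimal generator of $S$ is one of the $\delta_i$, and the only ones whose index lies in a chain are $\alpha$ and $\beta$. So $J$ has at least $r-2$ elements, and $c)$ follows from \eqref{Eq:gamma}.
\end{proof}

\subsection{From the semigroup to the genus}\label{Sub:Genus}

\begin{proof}[Proof of Theorem~\ref{Thm:Bound}]
The first inequality follows from Corollary~\ref{Cor:Bidegrees} and Proposition~\ref{Prp:Bidegree}.

Now let $g\ge24$ and $T=12g$, and let $C$ be a curve of positive genus at most $g$ which has a plane embedding. Put $s=r-2\ge0$. In each term of the sum, $\alpha/\gamma$ and $\beta/\gamma$ are coprime and their product is at most $T/2^s$. Therefore $T/2^s\ge1$ and
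\begin{equation}\label{Eq:Sum}
N(C)\le\binom{s+2}{2}D(T/2^s).
\end{equation}

An integer $n\le T$ has at most $\log_2T$ prime divisors. By Chebyshev's estimate, there is thus an integer $\ell\ge1$, depending only on $g$ and with $\ell=O(\log\log g)$, such that every $n\le T$ is coprime to some prime $q\le2^\ell$. As $\tau(qn)=2\tau(n)$, we obtain $D(2^\ell t)\ge2D(t)$ for $1\le t\le T$.

Put $m=\lfloor s/\ell\rfloor$. Then $D(T/2^s)\le2^{-m}D(T)$ and $s+2\le\ell(m+2)$. So \eqref{Eq:Sum} gives
\[
N(C)\le\ell^2\,\frac{(m+2)^2}{2^{m+1}}\,D(T)\le3\ell^2D(12g).
\]
Finally, $\tau(n)\le2\tau(n/p)$ for any prime $p$ dividing $n$, so $D(2t)\le2D(t)$ for all $t\ge1$. Hence $D(12g)\le8D(2g)$ and $M(g)\le24\,\ell^2D(2g)$.
\end{proof}

\section{Explicit examples of curves}

\subsection{Semigroups with two generators: the curves $y^\alpha=x^\beta+x$}

\begin{para}\label{Par:SY}
Let $\alpha,\beta\ge2$ be coprime, and let $C_{\alpha,\beta}$ be the curve $y^\alpha=x^\beta+x$. It is smooth and has one place at infinity, with $\deg x=\alpha$ and $\deg y=\beta$. Its semigroup is $\langle\alpha,\beta\rangle$ and its genus is $(\alpha-1)(\beta-1)/2$.

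Let $u$ be a proper divisor of $\beta$. Since $x=y^\alpha-(x^u)^{\beta/u}$, the pair $(x^u,y)$ is an embedding. This is the substitution that Shpilrain and Yu \cite[Theorem 1.4]{SY} used along a chain of divisors. Neither of the degrees $u\alpha$ and $\beta$ divides the other, so the pair is reduced up to order. By Lemma~\ref{Lem:Invariance}, we get $N(C_{\alpha,\beta})\ge\tau(\beta)-1$.
\end{para}

\begin{prop}\label{Prp:TwoGen}
Let $\alpha,\beta\ge2$ be coprime. The following hold.
\begin{enumerate}
\item If $\alpha$ is prime, the maximum of $N(C)$ over all curves with semigroup $\langle\alpha,\beta\rangle$ is $\tau(\beta)-1$, and it is attained by $C_{\alpha,\beta}$.
\item All curves with semigroup $\langle\alpha,\beta\rangle$ have a unique plane embedding if and only if both $\alpha$ and $\beta$ are prime.
\item For every $k\ge1$, the smooth curve $y^3=x^{2^k}+x$ has exactly $k$ plane embeddings.
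\end{enumerate}
\end{prop}

\begin{proof}
If $C$ has semigroup $\langle\alpha,\beta\rangle$, then any two functions of degrees $\alpha$ and $\beta$ generate $A$. With Theorem~\ref{Thm:Bound}, this gives
\[
1\le N(C)\le(\tau(\alpha)-1)(\tau(\beta)-1).
\]
Assertions (1) and (2) follow from this and from \ref{Par:SY}, applied to $C_{\alpha,\beta}$ and $C_{\beta,\alpha}$. Assertion (3) is a special case of (1).
\end{proof}

\begin{rem}
The uniqueness statement in (2) should be compared with that of Abhyankar and Sathaye \cite{ASa}.
\end{rem}

We can now complete the proof of the theorem stated in the introduction. An integer is \emph{highly composite} if it has more divisors than every smaller positive integer. We use two classical facts. A highly composite number other than $1$, $4$ and $36$ is divisible exactly once by its largest prime factor \cite{Ram}. Also, $\log D(t)\sim\log2\cdot\log t/\log\log t$ as $t\to\infty$ \cite{Wig,Ram}.

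\begin{cor}\label{Cor:Lower}
For every $g\ge24$ there is a smooth curve with one place at infinity, of genus at most $g$, with exactly $\frac12D(2g)-1$ plane embeddings. Moreover, $\log M(g)\sim\log2\cdot\log g/\log\log g$.
\end{cor}

\begin{proof}
Let $n$ be the smallest integer with $\tau(n)=D(2g)$. It is highly composite, and $48\le n\le2g$ because $48$ is highly composite. Write $n=p\beta$, where $p$ is the largest prime factor of $n$. Then $\beta\ge2$ is prime to $p$, so $\tau(\beta)=\frac12D(2g)$. The curve $C_{p,\beta}$ has genus less than $n/2\le g$, and it has exactly $\tau(\beta)-1$ embeddings by Proposition~\ref{Prp:TwoGen}.

Together with Theorem~\ref{Thm:Bound}, this shows that $\log M(g)=\log D(2g)+O(\log\log\log g)$, whence the last assertion.
\end{proof}

\subsection{Hyperelliptic curves}

For the semigroups $\langle2,2g+1\rangle$, the chains of \S\ref{Sub:Chains} determine the embeddings themselves.

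\begin{prop}
Let $F\in\kk[x]$ be a polynomial of degree $2g+1\ge3$, and let $C$ be the curve $y^2=F(x)$. The map $P\mapsto(P(x),y)$ induces a bijection between

$a)$ the polynomials $P$ of degree at most $2g$ such that $\kk[P,F]=\kk[x]$, up to $P\mapsto\lambda P+\mu$ with $\lambda\ne0$;

$b)$ the equivalence classes of plane embeddings of $C$.

There are at most $\tau(2g+1)-1$ such classes, with equality for $F=x^{2g+1}+x$.
\end{prop}

\begin{proof}
Put $\beta=2g+1$. The semigroup is $\langle2,\beta\rangle$, and every function of pole order less than $\beta$ lies in $\kk[x]$. By Proposition~\ref{Prp:Bidegree}, every bidegree is of the form $(2u,\beta)$ with $u$ a proper divisor of $\beta$. Note that $2u<\beta$, since $\beta$ is odd.

For any $P\in\kk[x]$ we have $\kk[P,y]=\kk[P,F]\oplus y\,\kk[P,F]$. So $(P,y)$ is an embedding if and only if $\kk[P,F]=\kk[x]$. For $P$ as in $a)$, neither of the two pole orders divides the other, so the pair is reduced by the previous paragraph. The map is injective by Lemma~\ref{Lem:Invariance} and Proposition~\ref{Prp:Rigid}.

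For surjectivity, take a reduced embedding with adapted sequence $(z_i)$. Then $z_0\in\kk[x]$, $z_1\in\kk^*y+\kk[x]$ and $n_1=2$. In the proof of Proposition~\ref{Prp:Bidegree}, the second chain is $\{1\}$ because $\delta_1=\beta$ is a minimal generator, and $J$ is empty because $\gamma=1$. If $h\ge2$, the index $2$ thus lies in the first chain, so $\delta_2<\delta_0<\beta$. In all cases $z_2\in\kk[x]$.

The first relation of Lemma~\ref{Lem:Basic}$\,c)$ reads $z_1^2+2Q_1(z_0)z_1+Q_2(z_0)=\pi_1z_2$ for some polynomials $Q_1,Q_2$. Hence the square of $z_1+Q_1(z_0)\in\kk^*y+\kk[x]$ lies in $\kk[x]$. This forces $z_1+Q_1(z_0)\in\kk^*y$, so the embedding is equivalent to $(z_0,y)$.

The last assertion is Proposition~\ref{Prp:TwoGen}(1).
\end{proof}

\subsection{A semigroup with three generators}

Several pairs of generators can contribute to Theorem~\ref{Thm:Bound} for the same curve.

\begin{example}
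Let $C\subset\A^3$ be defined by
\[
x^5+y=y^3+z=z^2+x ,
\]
and give $x,y,z$ the weights $6,10,15$. The leading forms $y^3-x^5$ and $z^2-x^5$ are a regular sequence which defines the semigroup ring of $\langle6,10,15\rangle$. This ring is therefore the associated graded ring of $A$. It follows that $A$ is a domain, free of rank $6$ over $\kk[x]$, and that the weight defines a place at which $x$ has a pole of order $6$. So $C$ has one place at infinity, with semigroup $\langle6,10,15\rangle$.

Each variable is a polynomial in the two others:
\[
z=x^5+y-y^3,\qquad y=z^2+x-x^5,\qquad x=y^3+z-z^2 .
\]
The three coordinate projections are thus embeddings, of bidegrees $(6,10)$, $(6,15)$ and $(10,15)$. Each pair of generators contributes at most $1$ to the sum in Theorem~\ref{Thm:Bound}. Hence $N(C)=3$, and the bound is attained.
\end{example}

\end{document}
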